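# Optimal quantum circuit synthesis in polynomial memory

Claude

*Autonomous unpublished manuscript*

## Abstract

Finding a Clifford+$T$ circuit with the fewest $T$ gates is limited by memory as much as by time. For an $n$-qubit unitary of $T$-count $t$, meet-in-the-middle search needs about $2^{nt}$ of each. Parallel collision search can work in polynomial memory, but its runtime then rises to about $2^{3nt/2}$.

We remove this loss in the exponent. We give a deterministic algorithm which finds an optimal circuit for any Clifford+$T$ unitary in time $2^{nt+O(t\log n)}\,\mathrm{poly}(2^n,t)$ and memory $\mathrm{poly}(2^n,t)$. It consists of independent walks, steered by the denominators of the matrices they visit, and it divides evenly among processors with no shared storage. For random circuits with $t=o(2^{n/2})$ we go further, and prove that with high probability a greedy rule finds an optimal circuit, and certifies it, in time $\mathrm{poly}(2^n,t)$.

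## 1. Introduction

A compiler for a fault-tolerant quantum computer must express each operation over a discrete gate set. The usual choice is Clifford+$T$, in which the $T$ gate carries most of the cost. Let $N=2^n$ and $\omega=e^{i\pi/4}$. Every ancilla-free Clifford+$T$ circuit $C$ on $n$ qubits can be written, up to phase, as

$$
C\propto R(P_t)\cdots R(P_1)\,D,\qquad R(P)=\frac{1+\omega}{2}I+\frac{1-\omega}{2}P, \tag{1}
$$

where $D$ is a Clifford and the $P_j\ne\pm I$ are Hermitian Paulis. The least possible $t$ is the $T$-count of $C$ [1]. We are given the matrix of $C$, with entries in $\mathbb Z[i,1/\sqrt2]$, and seek a shortest decomposition. Throughout, "polynomial" means polynomial in $N$, $t$ and the length of this input.

Gosset, Kliuchnikov, Mosca and Russo [1], following the meet-in-the-middle approach of [2], solve this problem in time and memory $N^t$, up to polynomial factors. Di Matteo and Mosca [3] replace the stored lists by parallel collision search [4]. With $m$ processors and room for $w$ points, their runtime estimate is

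$$
\frac{N^{3t/2}}{m\sqrt w}\,\mathrm{poly}(N,t). \tag{2}
$$

This is the generic tradeoff for finding a collision, of which rigorous versions are now known [5]. To our knowledge it has not been improved for $T$-count synthesis. Mosca and Mukhopadhyay [6] prove a tradeoff in which time multiplied by memory is $N^{2t}$, and also give a polynomial-time heuristic whose guarantees are conjectural. Searches guided by denominators [7, 8] and exhaustive two-qubit tables [9] work well on small instances, but do not supply a better general bound.

In this work we replace (2) by the proven, worst-case bound

$$
\left\lceil\frac{\rho^{\,t}}{m}\right\rceil\mathrm{poly}(N,t),\qquad \rho=40\,(n+1)^{3/2}N, \tag{3}
$$

using only polynomial memory on each processor. Since $\rho=N^{1+o(1)}$, this reaches the exponent which previously required memory $N^t$. We also prove that almost all circuits with $t=o(\sqrt N)$ can be synthesized optimally in polynomial time.

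Section 2 shows how suitable weights on the rotations $R(P)$ turn synthesis into a collection of independent walks. Section 3 describes how rotations affect denominators, and Section 4 uses this to construct the weights. Section 5 contains the resulting bounds for arbitrary and for random circuits. We discuss limitations in Section 6. Two counting arguments are given in the Appendix.

## 2. Walking without collisions

Call each of the $2(N^2-1)$ signed Hermitian Paulis $P\neq\pm I$ a *move*. It takes a matrix $M$ to $R(P)M$. As $R(-P)R(P)=\omega I$, the move $-P$ undoes it up to phase. The Clifford group is generated up to phase by the $R(P)^2$, and we always take $D$ to be a product of these. Our walks thus stay in the group generated by the $R(P)$ and the nonzero scalars of $\mathbb Q(\omega)$.

Suppose that at each $M$ in this group we can compute positive weights $q_M(P)$ satisfying

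$$
q_{cMD}=q_M,\qquad q_M(P)\,q_{R(P)M}(-P)=1,\qquad \sum_P q_M(P)\le\rho \tag{4}
$$

for all scalars $c$ and Cliffords $D$. Reciprocal edge weights are a standard device for bounding eigenvalues of graphs, going back to Gabber and Galil [10]. Here we use them to steer a search.

A walk is specified by a starting matrix and a *seed* $u\in[0,1)$. At the current matrix $M$, cut $[0,1)$ into half-open intervals, one for each move in a fixed order, with lengths proportional to $q_M(P)$. Make the move whose interval contains $u$, rescale that interval to $[0,1)$, and continue. This is arithmetic decoding [11]. The seeds which produce a given sequence of $t$ moves form a half-open interval, whose length is at least $\rho^{-t}$ times the product of the weights along the way.

There are two ways to discover a decomposition (1). A forward walk from $I$ may make the moves $P_1,\dots,P_t$, or a backward walk from $C$ may make the moves $-P_t,\dots,-P_1$. Let $\ell_{\rm f}$ and $\ell_{\rm b}$ be the lengths of the corresponding seed intervals. By (4), the weights met in one direction are the reciprocals of those met in the other, so

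$$
\ell_{\rm f}\,\ell_{\rm b}\ge\rho^{-2t}. \tag{5}
$$

One of the two intervals therefore has length at least $\rho^{-t}$. With $S=\lceil\rho^t\rceil$, it contains one of the seeds $0,1/S,\dots,(S-1)/S$.

The algorithm runs both walks for $t$ steps on each of these seeds. A forward walk ending at $M$ succeeds if $M^{-1}C$ is a Clifford up to phase, and a backward walk succeeds if $M$ itself is. This is checked by conjugating the $2n$ Pauli generators. Some walk succeeds exactly when a decomposition of length $t$ exists, so trying $t=0,1,2,\dots$ yields an optimal one. The seeds can be shared out in advance, and nothing is retained from one walk to the next.

Constant weights give $\rho=2(N^2-1)$, which is brute force. At the other extreme, some move has weight at most $\rho/(2N^2-2)$ and its reverse has weight at most $\rho$, so any solution of (4) has $\rho^2\ge2(N^2-1)$. We will come within a factor $O(n^{3/2})$ of this limit.

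## 3. Denominators of Clifford+$T$ operators

### 3.1. Heights and leading terms

Let $\lambda=1-\omega$. This is a prime of $\mathbb Z[\omega]$ with residue field $\mathbb F_2$, and $1\pm i$ are unit multiples of $\lambda^2$. As in [7], we measure denominators in a basis of the Barnes–Wall lattice, whose connection with the Clifford group is classical [12]. Set

$$
B=\begin{pmatrix}1&0\\1&1+i\end{pmatrix}^{\otimes n}.
$$

For a nonzero matrix $M$ over $\mathbb Q(\omega)$, the *height* $h(M)$ is the least integer $k$ such that every entry of $\lambda^kB^{-1}MB$ is integral at $\lambda$. Put $h(0)=-\infty$. The height of a sum is at most the larger of the two heights. When $h(F)\le0$, write $\overline F$ for $B^{-1}FB$ reduced modulo $\lambda$.

The *leading term* of $M$ is the nonzero binary matrix $[M]=\overline{\lambda^{h(M)}M}$. If $h(F)\le 0$, then $h(FM)\le h(M)$. Equality holds exactly when $\overline F[M]\ne0$, and in that case $[FM]=\overline F[M]$.

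For one qubit,

$$
B^{-1}XB=\begin{pmatrix}1&1+i\\0&-1\end{pmatrix},\qquad B^{-1}ZB=\begin{pmatrix}1&0\\i-1&-1\end{pmatrix}.
$$

These matrices and $iI$ are all congruent to $I$ modulo $1-i$. Hence, for every $g$ in the $n$-qubit Pauli group,

$$
\gamma_g=\frac{I-g}{1-i}
$$

has height at most $0$. Let $\Gamma_g=\overline{\gamma_g}$.

We use the same letter for a Hermitian Pauli and for its vector in $V=\mathbb F_2^{2n}$. The symplectic form $\langle P,Q\rangle$ equals $1$ when $P$ and $Q$ anticommute, and $\perp$ refers to this form. Direct calculation gives

$$
\gamma_{gg'}=\gamma_g+g\gamma_{g'},\qquad \gamma_g+\gamma_{-g}=(1+i)I, \tag{6}
$$

and, for Hermitian $P$ and $Q$, both $\gamma_P^2=(1+i)\gamma_P$ and $\gamma_P\gamma_Q-\gamma_Q\gamma_P=\frac i2(PQ-QP)$. Reducing modulo $\lambda$,

$$
\Gamma_{gg'}=\Gamma_g+\Gamma_{g'},\qquad \Gamma_{-P}=\Gamma_P,\qquad \Gamma_P^2=0,\qquad \Gamma_P\Gamma_Q+\Gamma_Q\Gamma_P=\langle P,Q\rangle I. \tag{7}
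$$

For a nonzero binary matrix $s$, define its *annihilator*

$$
A(s)=\{P\in V:\Gamma_Ps=0\},
$$

and abbreviate $A([M])$ to $A(M)$. The last relation in (7) shows that the elements of $A(s)$ commute, and the first then shows that they form a subspace. In particular $|A(s)|\le N$.

We can now read off the effect of a move. We have

$$
R(P)=I-\frac{\lambda}{1+i}\gamma_P,\qquad R(P)^2=I+i\gamma_P,\qquad R(P)^{-2}=I-\gamma_P. \tag{8}
$$

Thus Cliffords preserve heights. A move increases the height by at most one and, being reversible, decreases it by at most one. We call it *raising*, *level* or *lowering* accordingly. By (8), $P$ is raising at $M$ exactly when $P\notin A(M)$, and then $[R(P)M]=\Gamma_P[M]$.

Fewer than $2N$ moves at any matrix fail to raise. Giving raising, level and lowering moves the weights $N^{-1/2}$, $1$ and $N^{1/2}$ already yields $\rho=O(N^{3/2})$, the exponent in (2). To do better we must distinguish among the lowering moves.

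### 3.2. Updating the annihilator

Call a raising move $P$ at $M$ *special* if $P\in A(M)^\perp$, and *ordinary* otherwise. A lowering move inherits the label of its reverse. Under an ordinary raising move the annihilator changes just as a stabilizer group does under a Pauli measurement [13]. Special moves can enlarge it by more, but only rarely.

**Lemma 1.** *Let $s\neq0$ and $A=A(s)$. For $P\notin A$ put $A_P=A(\Gamma_Ps)$.*

*(a) $A_P\supseteq(A\cap P^\perp)+\{0,P\}$, with equality if $P\notin A^\perp$.*

*(b) $\sum_{P\in A^\perp\setminus A}|A_P|\le35N^2$.*

*Proof.* The inclusion follows from (7). Suppose $a\in A$ anticommutes with $P$, so that $\Gamma_a\Gamma_Ps=s$. Given $b\in A_P$, add $P$ to it if necessary so that it commutes with $a$. Then $\Gamma_bs=\Gamma_b\Gamma_a\Gamma_Ps=\Gamma_a\Gamma_b\Gamma_Ps=0$. Also $b$ commutes with $P$, as both lie in $A_P$. This proves (a). Part (b) is proved in the Appendix. ∎

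### 3.3. Approximate stabilizers

For invertible $M$ and $g$ in the Pauli group, let

$$
\beta_M(g)=h(M)-h(\gamma_gM),\qquad G_j(M)=\{g:\beta_M(g)\ge j\}\quad(j\ge1).
$$

The number $\beta_M(g)$ measures the $\lambda$-adic precision to which $gM=M$. It is finite for $g\ne I$, and $\beta_M(-I)=2$. We need four facts.

**(F1)** By (6), the $G_j(M)$ form a decreasing chain of subgroups. No non-Hermitian element $iP$ belongs to them, since $\Gamma_{iP}=I+\Gamma_P$ is invertible. Thus $G_1(M)$ consists of the two signed versions of each vector in $A(M)$, and is an elementary abelian group of order at most $2N$. It follows that $\beta_M$ takes at most $n+1$ values on $G_1(M)\setminus\{I\}$.

**(F2)** If $\beta_M(b)<j$, then by (6) the leading term $[\gamma_bM]$ depends only on the coset $bG_j(M)$.

**(F3)** Let $P$ be raising at $M$, and let $M'=R(P)M$. If $g\ne I$ commutes with $P$, then $\gamma_gM'=R(P)\gamma_gM$. Hence $\beta_{M'}(g)\ge\beta_M(g)$, with strict inequality only if $P\in A(\gamma_gM)$. This applies to every $g\ne I$ in $G_1(M')$, because $P\in A(M')$.

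**(F4)** If that move is ordinary, Lemma 1(a) shows that $G_1(M)\cap G_1(M')$ has index two in both $G_1(M)$ and $G_1(M')$.

## 4. Construction of the weights

### 4.1. Counting witnesses

A typical raising move must have weight about $1/N$, which gives its reverse a weight of about $N$. We can afford only a few such lowering moves at any matrix. We will show that if there are many lowering moves, most of them can be recognized as unusual from their lower ends. We can then give these more weight in the raising direction, and so less in the lowering direction.

Take $d\in G_1(M)\setminus\{\pm I\}$, and set

$$
j=\beta_M(d),\qquad s_\pm=[\gamma_{\pm d}M],\qquad K=A(s_+)\cap A(s_-).
$$

We call $d$ a *witness* for $P\in V$ at $M$ if at least one of the following holds.

- **(W1)** $P\in A(\gamma_bM)$ for some $b$ with $1\le\beta_M(b)<j$.
- **(W2)** At least one eighth of the $b\in G_j(M)$ satisfy both $\Gamma_bs_+\ne0$ and $P\in A(\Gamma_bs_+)$.
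- **(W3)** $|K|\ge|G_j(M)|/8$ and $P\in K^\perp$.

Let $\mu_M(P)$ be the number of witnesses for $P$ at $M$.

Witnesses are scarce on average. Fix $d$ and write $r=|G_j(M)|\le2N$.

- By (F2), at most $2N/r$ different annihilators occur in (W1), so it holds for at most $2N^2/r$ vectors $P$.
- There are at most $rN$ pairs $(b,P)$ as in (W2), so it holds for at most $8N\le16N^2/r$ vectors.
- Since $|K^\perp|=N^2/|K|$, condition (W3) holds for at most $8N^2/r$ vectors.

Each value of $j$ is taken by at most $r$ elements $d$, and by (F1) there are at most $n+1$ values. Therefore

$$
\sum_{P\in V}\mu_M(P)\le26\,(n+1)N^2. \tag{9}
$$

On the other hand, few of the lowering moves from one matrix can be short of witnesses.

**Lemma 2.** *For every invertible $M$ and every $f\ge0$, at most $2(n+1)(2f+1)$ ordinary lowering moves $P$ at $M$ satisfy $\mu_{R(P)M}(P)\le f$.*

The proof, given in the Appendix, shows that for many pairs of such moves $P$ and $Q$, the product $PQ$ is a witness for one of them.

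Order the ordinary lowering moves at $M$ by increasing number of witnesses. By Lemma 2, the $k$th has $1+\mu\ge k/(4n+4)$. Summing over these moves,

$$
\sum_P\frac1{1+\mu_{R(P)M}(P)}\le4(n+1)\sum_{k<2N}\frac1k\le4(n+1)^2. \tag{10}
$$

### 4.2. Assigning the weights

For a move which changes the height, let $L$ be its lower end and $U$ its upper end. The weights are given in Table 1.

| Move | Weight | Bound on the total at one matrix | Reason |
|---|---|---|---|
| Level | $1$ | $2N$ | $\lvert A(M)\rvert\le N$ |
| Special, raising | $\dfrac{\lvert A(U)\rvert}{6N}$ | $12N$ | Lemma 1(b) |
| Special, lowering | $\dfrac{6N}{\lvert A(U)\rvert}$ | $12N$ | $P\in A(U)$ |
| Ordinary, raising | $\dfrac{\sqrt{n+1}\,(1+\mu_L(P))}{4N}$ | $14(n+1)^{3/2}N$ | (9) |
| Ordinary, lowering | $\dfrac{4N}{\sqrt{n+1}\,(1+\mu_L(P))}$ | $16(n+1)^{3/2}N$ | (10) |

*Table 1. Weights of the moves. The totals count both signs of each Pauli.*

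We check the three conditions in (4). Replacing $M$ by $cMD$ shifts all heights by a constant and multiplies all leading terms on the right by the invertible matrix $\overline D$. This changes no annihilator, no $G_j$ and no witness. A move and its reverse have reciprocal weights by construction. Finally, the totals add up to

$$
26N+30(n+1)^{3/2}N\le40(n+1)^{3/2}N=\rho.
$$

The weights at $M$ can be computed directly from their definitions, by looping over a constant number of Paulis at a time and multiplying $N\times N$ matrices. Bit lengths stay polynomial over $t$ steps, and the interval endpoints can be compared exactly in $\mathbb Q(\sqrt{n+1})$. One walk therefore takes polynomial time and memory.

## 5. Results

### 5.1. Synthesizing arbitrary circuits

Using these weights in the walks of Section 2 proves our main result.

**Theorem 1.** *A deterministic algorithm, given any $n$-qubit Clifford+$T$ unitary, finds its $T$-count $t$ and an optimal decomposition (1). On $m$ processors it takes time*

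$$
\left\lceil\frac{\big(40(n+1)^{3/2}\,2^n\big)^t}{m}\right\rceil\mathrm{poly}(2^n,t),
$$

*with $\mathrm{poly}(2^n,t)$ memory per processor. Once they have the input, the processors communicate only to report the outcome for each trial length.*

Table 2 compares this with earlier bounds. Up to polynomial factors, (3) is smaller than (2) whenever $w<\big(N/(1600(n+1)^3)\big)^t$. For any fixed $\epsilon>0$ and large $n$, it is thus faster than collision search even when the latter is allowed $N^{(1-\epsilon)t}$ memory.

| Method | Total work | Memory |
|---|---|---|
| Meet-in-the-middle [1] | $N^t$ | $N^t$ |
| Nested meet-in-the-middle [6], fixed integer $c\ge2$ | $N^{2t(1-1/c)}$ | $N^{2t/c}$ |
| Collision search [3] | $N^{3t/2}/\sqrt w$ | $w\le N^t$ |
| Theorem 1 | $N^{(1+o(1))t}$ | polynomial |

*Table 2. Cost of optimal $T$-count synthesis, omitting polynomial factors. The $o(1)$ term is $O(\log n/n)$.*

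Since each seed is tested on its own, Grover search [14] applies directly. A quantum computer can therefore find an optimal circuit, with bounded error, in time $\rho^{t/2}\,\mathrm{poly}(N,t)$ and polynomial space. By comparison, quantum collision finding [15] on the two meet-in-the-middle lists uses time and memory $N^{2t/3}$.

### 5.2. Synthesizing random circuits

Now let $P_1,\dots,P_t$ in (1) be independent, uniformly random moves, with $D$ arbitrary. This includes the usual ensemble in which $t$ copies of the $T$ gate alternate with uniformly random $n$-qubit Cliffords.

The forward intervals of all sequences of length $t$ partition $[0,1)$, so $\mathbb E\,\ell_{\rm f}=(2N^2-2)^{-t}$. By (5),

$$
\mathbb E\,\frac1{\ell_{\rm b}}\le\left(\frac{\rho^2}{2N^2-2}\right)^t\le\big(1100\,(n+1)^3\big)^t. \tag{11}
$$

Running backward walks on seed grids of spacing $1,\frac12,\frac14,\dots$ succeeds after $O(1/\ell_{\rm b})$ walks. Given $C$ and $t$, we therefore recover a circuit with $t$ $T$ gates in expected time $2^{O(t\log n)}\,\mathrm{poly}(N,t)$. This holds for every $t$, though it does not certify optimality.

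### 5.3. Reaching polynomial time

For $t=o(\sqrt N)$ we can avoid the search and obtain a certificate as well. Fix a Hermitian Pauli for each vector of $V$, and consider the channel representation [1],

$$
\widehat C_{yx}=\frac1N\mathrm{Tr}\big(y\,C\,x\,C^\dagger\big),\qquad x,y\in V.
$$

An entry has *exponent* $k$ if it equals $(a+b\sqrt2)/\sqrt2^{\,k}$ for integers $a,b$ with $a$ odd. Conjugation by $R(P)$ fixes a Pauli $x$ which commutes with $P$. Otherwise it produces a combination of $x$ and $x+P$ with coefficients $\pm1/\sqrt2$. This gives the well-known fact that the largest exponent in $\widehat C$ is a lower bound on the $T$-count. The heuristic of [6] is guided by this exponent and by the number of nonzero entries. We use a related count which can be analysed exactly.

The Clifford $D$ only permutes the columns of $\widehat C$ and changes their signs. This will not affect our counts, so take $D=I$. A *path* is a pair $(x,e)\in V\times\mathbb F_2^t$, to which we associate

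$$
x_0=x,\qquad x_j=x_{j-1}+e_jP_j,\qquad y=x_t,\qquad\sigma_j=\langle x_{j-1},P_j\rangle.
$$

All of these depend linearly on the path. Call the path *admissible* if $e_j=0$ whenever $\sigma_j=0$. Writing $|\sigma|$ for Hamming weight and expanding the product in (1),

$$
\widehat C_{yx}=\sum_{\text{admissible paths from }x\text{ to }y}\pm\,2^{-|\sigma|/2}. \tag{12}
$$

For any two paths, summing the changes in $\langle x_j,x_j'\rangle$ gives

$$
\langle y,y'\rangle+\langle x,x'\rangle=e\cdot\sigma'+e'\cdot\sigma. \tag{13}
$$

A *loop* is a path, admissible or not, with $x=y=0$ and $e\ne0$. Call the sequence $P_1,\dots,P_t$ *separated* if every loop has $|\sigma|\ge3$. Assume for now that it is separated, with $t\ge1$.

**The largest denominators.** For each $k$, the linear forms $\sigma_1,\dots,\sigma_t,e_k$ are independent. To see this, suppose that $c\cdot\sigma'=v\cdot e'$ for all paths $(x',e')$, where $|v|\le1$. Taking $e'=0$ gives $\sum_jc_jP_j=0$. Then (13) shows that the path $(0,c)$ has $\sigma=v$. Separation forces $c=0$, and hence $v=0$.

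It follows that exactly $N^2$ paths have $\sigma=(1,\dots,1)$, all of them admissible. For each $k$, exactly $N^2/2$ admissible paths have $\sigma$ vanishing at position $k$ alone. No two of all these paths have the same endpoints, since their difference would be a loop with $|\sigma|\le2$. Every other term of (12) has exponent at most $t-2$. Thus the first family gives precisely the entries of exponent $t$, and the second gives precisely those of exponent $t-1$. In particular, the $T$-count is $t$ and can be read from $\widehat C$.

**Finding a last gate.** Say that $P\in V$ *passes* if the rows $y\in P^\perp$ together contain no entry of exponent $t$ and exactly $N^2/2$ entries of exponent $t-1$. The vector $P_t$ passes, because $\langle y,P_t\rangle=\sigma_t$.

Conversely, suppose $P$ passes. The form $\langle y,P\rangle$ equals $1$ on every path with $\sigma=(1,\dots,1)$, so it vanishes on the kernel of $\sigma$. It therefore equals $c\cdot\sigma$ for some $c$ of odd weight. On paths where $\sigma$ vanishes at $k$ alone, its value is $1+c_k$. The rows in $P^\perp$ thus contain $|c|N^2/2$ entries of exponent $t-1$, and so $|c|=1$.

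We now have $\langle y,P\rangle=\sigma_k$ for some $k$. Paths with $e=0$ give $P=P_k$. Paths with $x=0$ and a single nonzero $e_l$, where $l>k$, give $\langle P_l,P_k\rangle=0$. Hence $R(P_k)$ commutes with every later rotation, and $C\propto R(P_k)C'$, where $C'$ is the product with the $k$th factor deleted.

The shorter sequence is again separated. Each of its loops extends, by setting $e_k=0$, to a loop of the original sequence with $\sigma_k=\langle y,P_k\rangle=0$ and the other $\sigma_j$ unchanged. We need not know the sign of $P_k$. Removing the rotation with the wrong sign leaves $R(P_k)^2C'$ up to phase, which is described by a Clifford conjugate of the shorter sequence, and this is separated too.

We may therefore remove any passing Pauli and repeat until a Clifford remains. Each round takes $O(N^4)$ arithmetic operations: count the two kinds of entries in each row, add these counts for each $P$, and multiply by one sparse matrix.

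**Probability of separation.** If the sequence is not separated, take a loop with $|\sigma|\le2$ and set $e_j=0$ after its first return to $0$. The result is a loop with $|\sigma|\le2$ for which $x_j\ne0$ exactly when $a\le j<b$, for some $a<b$. Fix $a$ and $b$, the bits $e_j$ strictly between them, and the $k\le2$ positions between them at which $\sigma_j=1$.

Reveal the random Paulis in order. Given $x_{j-1}\ne0$, we have $\sigma_j=0$ with probability less than $1/2$, and $\sigma_j=1$ with probability at most $2/3$. The closing condition $P_b=x_{b-1}$ has probability $1/(N^2-1)$. There are $2^{b-a-1}$ choices of bits and $\binom t{k+2}$ choices of positions, so

$$
\Pr[\text{not separated}]\le\frac1{N^2-1}\left[\binom t2+\frac43\binom t3+\frac{16}9\binom t4\right]\le\frac{t^4}{10N^2}. \tag{14}
$$

The last step uses $t^4\ge14\binom t2+36\binom t3+24\binom t4$ and $N^2-1\ge3N^2/4$. We have proved the following.

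**Theorem 2.** *Let $P_1,\dots,P_t$ in (1) be independent and uniformly random. With probability at least $1-t^4/(10\cdot4^n)$, the unitary $C$ has $T$-count exactly $t$, and the greedy rule finds an optimal decomposition from $\widehat C$ in $O(tN^4)$ arithmetic operations.*

The rule is safe to try on any input. If it reaches a Clifford in as many steps as the largest exponent of $\widehat C$, the circuit is certainly optimal. Otherwise we fall back on Theorem 1.

## 6. Concluding remarks

We have shown that optimal $T$-count synthesis can reach the meet-in-the-middle exponent with polynomial memory and independent processors. We have also shown that typical circuits can be synthesized optimally in polynomial time, up to a length exponential in $n$.

The gain in Theorem 1 is asymptotic in the number of qubits. With our unoptimized constants, $\rho$ falls below $N^{3/2}$ only for $n\ge25$, and we report no implementation. Nor do we improve on the classical worst-case time $N^t$ when memory is unlimited. Whether that is possible remains open, as do the removal of the factor $(n+1)^{3/2}$ and the extension of Theorem 2 to longer or more structured circuits.

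## Appendix

### Proof of Lemma 1(b)

For $P,b\notin A$, relation (7) shows that $b\in A_P$ if and only if $P\in A_b$. The vectors $P\in A^\perp\setminus A$ with $A_P=A+\{0,P\}$ contribute at most $2|A||A^\perp|=2N^2$ to the sum. Let $\mathcal B$ be the set of the remaining vectors of $A^\perp\setminus A$, which we may assume is nonempty, and put $Z=\sum_{P\in\mathcal B}|A_P|$. We show that $Z\le33N^2$.

For $b\notin A$, define

$$
\mathcal B_b=\{P\in\mathcal B:\ P\in b^\perp,\ P\notin A_b^\perp\}.
$$

If $P\in\mathcal B_b$, then $P\notin A_b$, so $s'=\Gamma_P\Gamma_bs=\Gamma_b\Gamma_Ps$ is nonzero. Applying Lemma 1(a) to $\Gamma_Ps$ and to $\Gamma_bs$ gives

$$
A_P\cap b^\perp\subseteq A(s')\subseteq A_b+\{0,P\}.
$$

Hence $|A_P|\le4|A_P\cap A_b|$.

Now count the pairs $(P,c)$ with $P\in\mathcal B_b$ and $c\in A_P\cap A_b$. At most $|A||A^\perp|=N^2$ of them have $c\in A$. For each of the at most $N$ other choices of $c$ we have $P\in A_c$, which gives at most $N^2$ further pairs. Therefore

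$$
\sum_{P\in\mathcal B_b}|A_P|\le8N^2. \tag{A.1}
$$

The matrix with entries $(-1)^{\langle P,Q\rangle}$ is a Hadamard matrix of order $N^2$, and so has operator norm $N$. Thus

$$
\sum_{P,Q\in\mathcal B}|A_P||A_Q|(-1)^{\langle P,Q\rangle}\le N\sum_{P\in\mathcal B}|A_P|^2\le N^2Z.
$$

By averaging, some $Q\in\mathcal B$ has $\sum_{P\in\mathcal B}|A_P|(-1)^{\langle P,Q\rangle}\le N^2$. The vectors which anticommute with this $Q$ contribute at least $(Z-N^2)/2$ to $Z$.

Choose $b\in A_Q$ outside $A+\{0,Q\}$. Both $b$ and $b+Q$ lie in $A_Q\setminus A$, so $Q\in A_b\cap A_{b+Q}$. A vector of $\mathcal B$ which anticommutes with $Q$ commutes with one of $b$ and $b+Q$, and so lies in $\mathcal B_b\cup\mathcal B_{b+Q}$. By (A.1), $(Z-N^2)/2\le16N^2$, as required. ∎

### Proof of Lemma 2

Write $M_P=R(P)M$ and $G=G_1(M)$. Every lowering move at $M$ lies in $G$. We will apply (F3) and (F4) to the raising moves which lead from each $M_P$ back to $M$.

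Since $-I\notin G_3(M)$, there is a character $\chi:G\to\{\pm1\}$ which is trivial on $G_3(M)$ and has $\chi(-I)=-1$. Split the moves counted in the lemma into two classes according to $\chi$, and let $\mathcal S$ be either class. It suffices to prove that $|\mathcal S|\le(n+1)(2f+1)$.

**Comparing two moves.** Take distinct $P,Q\in\mathcal S$ and put $d=PQ$. Then $\chi(-d)=-1$, so $d\ne\pm I$ and $\beta_M(-d)\le2$. By (F3),

$$
\beta_{M_P}(-d)\le2,\qquad\beta_{M_Q}(-d)\le2. \tag{A.2}
$$

On the $+1$ eigenspace of $d$ we have $R(Q)=R(P)$. On the $-1$ eigenspace we have $R(Q)=R(-P)=\omega R(P)^{-1}$. The matrices $\gamma_{-d}$ and $\gamma_d$ are multiples of the projectors onto these spaces, so (8) gives

$$
\gamma_{-d}M_Q=\gamma_{-d}M_P,\qquad\gamma_dM_Q=\omega(I-\gamma_P)\gamma_dM_P. \tag{A.3}
$$

Adding these and using (6),

$$
(1+i)(M_Q-M_P)=-(\lambda I+\omega\gamma_P)\gamma_dM_P. \tag{A.4}
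$$

The matrices $M_P$ and $M_Q$ have the same height $h_0$, and $I-\gamma_P$ is a Clifford. Hence (A.3) shows that $\beta_{M_P}(d)=\beta_{M_Q}(d)$. Call this common value $j$. We make $\mathcal S$ into a graph by joining $P$ and $Q$ when $j\ge1$.

**Independent sets are small.** By (F4), $H_P=G\cap G_1(M_P)$ has index two in $G$. It does not contain $P$, since $P\notin A(M_P)$. Let $\phi_P:G\to\mathbb F_2$ be the homomorphism with kernel $H_P$, so that $\phi_P(P)=1$. If $Q\neq P$ is not joined to $P$, then $\phi_P(PQ)=1$, and so $\phi_P(Q)=0$. Pairwise nonadjacent vertices are therefore linearly independent in $G$, and there can be at most $n+1$ of them.

**Every edge supplies a witness.** Let $P$ and $Q$ be joined. We claim that $d$ is a witness for $P$ at $M_P$ or for $Q$ at $M_Q$. Suppose it is neither, and set

$$
J=G_j(M)\cap H_P\cap H_Q.
$$

Each $b\in J$ has $\beta_{M_P}(b)\ge1$ and $\beta_M(b)\ge j$. If $\beta_{M_P}(b)<j$, then (F3) would give (W1). The same holds for $Q$, so

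$$
J\subseteq G_j(M_P)\cap G_j(M_Q).
$$

In the other direction, (F3) gives $G_j(M_P)\cap G\cap H_Q\subseteq J$. By (F4), each of these two intersections costs a factor of at most two, so $|J|\ge|G_j(M_P)|/4$.

Let $s_\pm=[\gamma_{\pm d}M_P]$ and $K=A(s_+)\cap A(s_-)$. Multiply (A.4) by $\gamma_b$ for some $b\in J$, recalling that $b$ commutes with $P$. The left side then has height at most $h_0-j-2$, whereas $h(\gamma_dM_P)=h_0-j$. The leading term on the right must cancel, which means

$$
\Gamma_P\Gamma_bs_+=0\qquad\text{for all }b\in J.
$$

The map $b\mapsto\Gamma_bs_+$ is a homomorphism. If it were nonzero on $J$, it would be nonzero on at least half of $J$, and (W2) would hold. So $J$ annihilates $s_+$.

By (6), $\gamma_{-d}M_P=(1+i)M_P-\gamma_dM_P$. The two terms on the right have heights $h_0-2$ and $h_0-j$, and by (A.2) their leading terms do not cancel. Thus $s_-$ is one of $s_+$, $[M_P]$ and $s_++[M_P]$. The group $J$ annihilates all three. Its image in $V$ therefore lies in $K$, and $|K|\ge|J|/2\ge|G_j(M_P)|/8$.

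Since (W3) fails, there is a vector $z$ with

$$
\Gamma_zs_+=\Gamma_zs_-=0,\qquad\langle z,P\rangle=1.
$$

The same argument at $M_Q$, together with (A.3), gives a vector $z'$ with

$$
\Gamma_{z'}(I+\Gamma_P)s_+=\Gamma_{z'}s_-=0,\qquad\langle z',Q\rangle=1.
$$

As $\gamma_d\gamma_{-d}=0$, the three vectors $z$, $z'$ and $d$ all lie in $A(s_-)$, and so commute. In particular $\langle z',P\rangle=\langle z',Q\rangle=1$. Using (7),

$$
0=\Gamma_z\Gamma_{z'}(I+\Gamma_P)s_+=\Gamma_{z'}\Gamma_z(I+\Gamma_P)s_+=\Gamma_{z'}s_+.
$$

But then $0=\Gamma_{z'}(I+\Gamma_P)s_+=\Gamma_{z'}\Gamma_Ps_+=s_+$, which is impossible for a leading term. This proves the claim.

**Counting.** Assign each edge to an endpoint for which it supplies a witness. Different neighbours $Q$ of $P$ give different products $PQ$, so each vertex receives at most $f$ edges. The average degree is therefore at most $2f$. By Turán's theorem there is an independent set of size at least $|\mathcal S|/(2f+1)$, and hence $|\mathcal S|\le(n+1)(2f+1)$. ∎

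## References

[1] D. Gosset, V. Kliuchnikov, M. Mosca and V. Russo, An algorithm for the T-count, *Quantum Inf. Comput.* **14**, 1261 (2014).

[2] M. Amy, D. Maslov, M. Mosca and M. Roetteler, A meet-in-the-middle algorithm for fast synthesis of depth-optimal quantum circuits, *IEEE Trans. Comput.-Aided Des. Integr. Circuits Syst.* **32**, 818 (2013).

[3] O. Di Matteo and M. Mosca, Parallelizing quantum circuit synthesis, arXiv:1606.07413 (2016).

[4] P. C. van Oorschot and M. J. Wiener, Parallel collision search with cryptanalytic applications, *J. Cryptology* **12**, 1 (1999).

[5] X. Lyu and W. Zhu, Time-space tradeoffs for element distinctness and set intersection via pseudorandomness, arXiv:2210.07534 (2022).

[6] M. Mosca and P. Mukhopadhyay, A polynomial time and space heuristic algorithm for T-count, arXiv:2006.12440 (2020).

[7] V. Kliuchnikov and S. Schönnenbeck, Multi-qubit circuit synthesis and Hermitian lattices, arXiv:2405.19302 (2024).

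[8] C. Fleckenstein, E. Naranjo-Bejarano and W. Lechner, Repeat-until-success for arbitrary single-qubit unitary synthesis with Clifford+T, arXiv:2612.42357 (2026).

[9] A. N. Glaudell, M. Jarret, S. Klein, S. S. Mendelson, T. C. Mooney and M. Tian, High-performance exact synthesis of two-qubit quantum circuits, arXiv:2601.19166 (2026).

[10] O. Gabber and Z. Galil, Explicit constructions of linear-sized superconcentrators, *J. Comput. Syst. Sci.* **22**, 407 (1981).

[11] J. Rissanen and G. G. Langdon, Arithmetic coding, *IBM J. Res. Dev.* **23**, 149 (1979).

[12] G. Nebe, E. M. Rains and N. J. A. Sloane, The invariants of the Clifford groups, *Des. Codes Cryptogr.* **24**, 99 (2001).

[13] S. Aaronson and D. Gottesman, Improved simulation of stabilizer circuits, *Phys. Rev. A* **70**, 052328 (2004).

[14] L. K. Grover, A fast quantum mechanical algorithm for database search, *Proc. 28th ACM STOC*, 212 (1996).

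[15] A. Ambainis, Quantum walk algorithm for element distinctness, *SIAM J. Comput.* **37**, 210 (2007).
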